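# A short proof of the singular limits of doubly nonlinear Schrödinger ground states on square grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbera, Boni, Dovetta and Tentarelli studied NLS ground states on shrinking square grids with nonlinear vertices. They showed that these converge to ground states in ℝ² with a second nonlinearity carried by the plane, a line or a strip. We derive all three limits from one elementary comparison inequality and one compactness lemma. The same two tools give their three existence theorems. We also correct the constants in the strip theorem.

## 1. Introduction

### Setting

Let $G_\varepsilon=(\varepsilon\mathbb Z\times\mathbb R)\cup(\mathbb R\times\varepsilon\mathbb Z)$. For $V_\varepsilon\subset\varepsilon\mathbb Z^2$, $\alpha,\beta>0$ and real $u\in H^1(G_\varepsilon)$, put
$$
E_\varepsilon(u)=\frac12\int_{G_\varepsilon}|u'|^2-\frac\alpha p\int_{G_\varepsilon}|u|^p-\frac\beta q\sum_{x\in V_\varepsilon}|u(x)|^q .
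$$
Let $\mathcal E_\varepsilon(\mu)$ be the infimum of $E_\varepsilon$ at mass $\int_{G_\varepsilon}u^2=\mu$. Minimizers are called ground states. Cut each grid square along its rising diagonal, and let $\mathcal Au$ be the function on $\mathbb R^2$ that is affine on each triangle and equals $u$ on $\varepsilon\mathbb Z^2$.

A nonempty set $V\subset\mathbb Z^2$ is *$\mathbb Z^2$-periodic* if it is invariant under a rank two subgroup of $\mathbb Z^2$. It is *$\mathbb Z$-periodic* with period $v\in\mathbb Z^2\setminus\{0\}$ if $V+v=V$ and $V$ lies within bounded distance of $\mathbb Rv$. Write $v^\perp=(-v_2,v_1)$.

We consider three configurations. Each has a group $\Lambda$, a limit measure $\nu$ and a dimension $d$. In each, $W\subset V$ contains exactly one point from every coset of $\Lambda$ that meets $V$, and $n=\#W<\infty$.

**(P) Plane.** $V$ is invariant under a rank two group $\Lambda\subset\mathbb Z^2$, and
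$$V_\varepsilon=\varepsilon V,\qquad \beta=\varepsilon[\mathbb Z^2:\Lambda]/n,\qquad \nu=dx,\qquad d=2.$$

**(L) Line.** $V$ is $\mathbb Z$-periodic, $\Lambda=\mathbb Zv$, and
$$V_\varepsilon=\varepsilon V,\qquad \beta=|v|/n,\qquad \nu=\text{arclength on }\mathbb Rv,\qquad d=1.$$

**(S) Strip.** $V$ is $\mathbb Z$-periodic, $\Lambda=\mathbb Zv+\mathbb Zv^\perp$, and $R,b>0$. With $S=\{x:\operatorname{dist}(x,\mathbb Rv)\le R|v|\}$,
$$V_\varepsilon=\varepsilon\bigcup_{i\in\mathbb Z,\ |i|\varepsilon\le R}(V+iv^\perp),\qquad \beta=b\varepsilon,\qquad \nu=\frac{bn}{|v|^2}\mathbf 1_S\,dx,\qquad d=2.$$

The limit problem is
$$
F(w)=\frac12\int_{\mathbb R^2}|\nabla w|^2-\frac1p\int_{\mathbb R^2}|w|^p-\frac1q\int|w|^q\,d\nu,\qquad
I=\inf_{w\in H^1(\mathbb R^2),\ \|w\|_2^2=\mu}F(w),
$$
where values on a line are traces.

### Results

**Theorem A (singular limits).** *In each of (P), (L), (S), let $\alpha=\frac12$, $2<p<4$, $2<q<2+d$ and $\mu>0$. Then*
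$$\lim_{\varepsilon\to0}\varepsilon\,\mathcal E_\varepsilon(2\mu/\varepsilon)=I .$$
*Let $u_\varepsilon\ge0$ have mass $2\mu/\varepsilon$ and satisfy $\varepsilon E_\varepsilon(u_\varepsilon)\to I$, as ground states do. Then there are translations $x_\varepsilon$ preserving $\nu$ such that every sequence $\varepsilon\to0$ has a subsequence along which*
$$\mathcal Au_\varepsilon(\cdot-x_\varepsilon)\to\phi\quad\text{in }H^1(\mathbb R^2),$$
*where $\phi$ is a positive minimizer for $I$. In case (P), $\phi$ is radial and decreasing.*

**Theorem B (existence).** *Let $2<p<6$, $2<q<4$, $\alpha,\beta,\varepsilon>0$ and $V_\varepsilon=\varepsilon V$, where $V$ is finite ($d=0$), $\mathbb Z$-periodic ($d=1$) or $\mathbb Z^2$-periodic ($d=2$). There is $\bar\mu\in[0,\infty)$ such that:*

- *for $\mu>\bar\mu$, we have $\mathcal E_\varepsilon(\mu)<0$ and ground states exist;*
- *for $0<\mu\le\bar\mu$, we have $\mathcal E_\varepsilon(\mu)=0$, and no ground state exists if $\mu<\bar\mu$.*

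*Moreover, $\bar\mu=0$ if and only if $p<4$ or $q<2+d$.*

### Previous work

Existence on the grid with a single nonlinearity is due to Adami, Dovetta, Serra and Tilli [1] for $\beta=0$, and to Boni, Dovetta and Serra [3] for $\alpha=0$. Dovetta [5] proved the singular limit for $\beta=0$. He and Ji [8] built on his estimates to treat discrete lattices.

The doubly nonlinear results are due to Barbera, Boni, Dovetta and Tentarelli [2], whose proof is the only one I know. Theorem B is their Theorems 1.3–1.5. For ground states, cases (P) and (L) of Theorem A are their Theorems 1.6 and 1.7. In their notation $n=\#V_0$ in these two cases, and $[\mathbb Z^2:\Lambda]=\#(\mathbb Z^2\cap Q_0)$ in (P). Case (S) is their Theorem 1.8 with the width and density of the strip corrected. Section 6 shows that this correction is necessary.

The proof in [2] relies on the grid Gagliardo–Nirenberg inequalities and existence theorems of [1, 3], and on the restriction estimates, extension estimates and convergence theorem of [5]. It treats the plane and the line separately, each with two-sided a priori bounds. The line also requires fractional trace spaces, $H^2$ regularity up to the line, estimates of tangential derivatives, Steiner symmetrization, and a reduction to $V=\mathbb Zv$. The strip is only sketched.

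### What is new

The proof below needs none of those ingredients and quotes no result about metric graphs. Its main point is to compare $L^r$ *norms* rather than their $r$-th powers. The squared oscillations of $u$ on the edges sum to at most the scaled kinetic energy. The triangle inequality and the inclusion $\ell^2\subset\ell^r$ then control the mass and both nonlinear terms, in all three geometries (Lemma 1). Since no equation for $u_\varepsilon$ is used, Theorem A holds for almost minimizers.

The plan of showing that $\mathcal Au_\varepsilon$ is a minimizing sequence, and the gradient bound for $\mathcal A$, come from [5]. Lemma 1 is in the spirit of mass lumping for finite elements. Testing with smooth functions is the usual density argument of Γ-convergence. Lemma 2 is a standard concentration–compactness argument [4, 10], versions of which appear in [2]; we prove it once, for the grid and the plane together.

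### Classical tools

Besides the Sobolev and Rellich embeddings, we use the **Gagliardo–Nirenberg inequality**
$$
\int|w|^r\,d\sigma\le C\|w\|_2^{s}\,\|\nabla w\|_2^{r-s},\qquad w\in H^1(\mathbb R^2),\quad 2\le r<\infty. \tag{1}
$$
Here $s=2$ if $\sigma$ has a bounded density, and $s=1$ if $\sigma$ is arclength on a line. The second case follows from the first: integrating along normals bounds the left side by $r\|w\|_{2r-2}^{r-1}\|\nabla w\|_2$.

We also use the **Brezis–Lieb lemma** [4]: if $f_j\to f$ $\sigma$-a.e. and $(f_j)$ is bounded in $L^r(\sigma)$, then
$$\int|f_j|^r d\sigma=\int|f|^r d\sigma+\int|f_j-f|^r d\sigma+o(1).$$

Two further facts are needed only to describe the limit $\phi$.

- **Weak Harnack inequality** [7, Theorem 8.18]. A nonzero, nonnegative $H^1$ supersolution of $-\Delta+\lambda$ on $\mathbb R^2$ has a positive lower bound on every disc.
- **Radial symmetry** [6, 9]. If $f\in C^1[0,\infty)$, $f(0)=0$ and $f'(0)<0$, every positive $C^2$ solution of $-\Delta\phi=f(\phi)$ on $\mathbb R^2$ that vanishes at infinity is radial and decreasing about some point.

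## 2. Comparing the grid with the plane

Let $0<\varepsilon\le1$. Constants $C$ do not depend on $\varepsilon$ or $u$. Define the measures
$$
m_\varepsilon=\frac\varepsilon2\cdot(\text{arclength on }G_\varepsilon),\qquad \nu_\varepsilon=\varepsilon\beta\sum_{x\in V_\varepsilon}\delta_x .
$$
For $u\in H^1(G_\varepsilon)$ put $w=\mathcal Au$ and
$$
M^2=\int u^2\,dm_\varepsilon,\qquad T^2=\varepsilon\int_{G_\varepsilon}|u'|^2,\qquad \Omega^2=\sum_{\text{edges }e}(\operatorname{osc}_e u)^2 .
$$
Then
$$
\|\nabla w\|_2\le\Omega\le T,\qquad \varepsilon\Omega^2\le12MT. \tag{2}
$$
Indeed, the Dirichlet integral of $w$ on a triangle is half the sum of the squared increments of $u$ along its two legs, and each edge is a leg of two triangles. This gives the first inequality. The second follows from $(\operatorname{osc}_eu)^2\le\varepsilon\int_e|u'|^2$. For the third, let $g$ be $u$ minus its mean on $e$. Since $g$ vanishes somewhere on $e$,
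$$(\operatorname{osc}_eu)^2\le4\max_e g^2\le8\|g\|_{L^2(e)}\|g'\|_{L^2(e)}\le8\|u\|_{L^2(e)}\|u'\|_{L^2(e)}.$$
Now sum over $e$ and apply Cauchy–Schwarz.

**Lemma 1.** *Let $(\sigma_\varepsilon,\sigma,s)$ be either $(m_\varepsilon,dx,2)$ or the triple $(\nu_\varepsilon,\nu,d)$ from (P), (L) or (S). Then $w\in H^1(\mathbb R^2)$ and, for $2\le r<\infty$,*
$$
\Big|\,\|u\|_{L^r(\sigma_\varepsilon)}-\|w\|_{L^r(\sigma)}\Big|\le C\varepsilon^{s/r}\Omega+C\varepsilon\|w\|_{L^r(\sigma)}. \tag{3}
$$
*The last term is needed only for the strip.*

*Proof.* Fix an integer $L\ge1$ and let $B_k=\varepsilon(k+[-L,L]^2)$ for $k\in\mathbb Z^2$. Call a measure $\rho$ on $G_\varepsilon$ and a measure $\tau$ on $\mathbb R^2$ *matched* if
$$\rho=\sum_k\rho_k,\qquad \tau=\sum_k\tau_k,$$
where $\rho_k$ and $\tau_k$ are carried by $B_k$ and have the same mass $a_k\le L\varepsilon^s$.

Let $\omega_k=\sum_{e\subset B_k}\operatorname{osc}_eu$. Each $B_k$ contains boundedly many edges, and each edge lies in boundedly many $B_k$. Hence $\sum_k\omega_k^2\le C\Omega^2$.

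On the connected set $G_\varepsilon\cap B_k$ we have $|u-u(\varepsilon k)|\le\omega_k$. The same bound holds for $w$ on $B_k$, because its values there are convex combinations of vertex values. So $\|u\|_{L^r(\rho_k)}$ and $\|w\|_{L^r(\tau_k)}$ are both within $a_k^{1/r}\omega_k$ of $a_k^{1/r}|u(\varepsilon k)|$. Taking $\ell^r$ norms in $k$, and using $\|\cdot\|_{\ell^r}\le\|\cdot\|_{\ell^2}$, we obtain
$$
\Big|\,\|u\|_{L^r(\rho)}-\|w\|_{L^r(\tau)}\Big|\le2\Big(\sum_k a_k\omega_k^r\Big)^{1/r}\le C\varepsilon^{s/r}\Omega. \tag{4}
$$

It remains to match the measures, with $L$ independent of $\varepsilon$. Three cases are immediate. In the table, $P$ is a fundamental parallelogram of $\Lambda$.

| Case | Index | Piece of the grid | Piece of the plane | Common mass |
|---|---|---|---|---|
| $m_\varepsilon$ | $k\in\mathbb Z^2$ | the edges going right and up from $\varepsilon k$ | $\varepsilon(k+[0,1)^2)$ | $\varepsilon^2$ |
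| (P) | $k\in\Lambda$ | $\varepsilon(k+W)$ | $\varepsilon(k+P)$ | $\varepsilon^2[\mathbb Z^2:\Lambda]$ |
| (L) | $k\in\Lambda$ | $\varepsilon(k+W)$ | $\varepsilon(k+[0,1)v)$ | $\varepsilon\lvert v\rvert$ |

The first row with $r=2$, together with (2), shows that $w\in H^1(\mathbb R^2)$.

For (S), let $\Lambda_N=\{jv+iv^\perp:i,j\in\mathbb Z,\ |i|\le N\}$ and $N_0=\lfloor R/\varepsilon\rfloor$. Since $V$ lies within bounded distance of $\mathbb Rv$, we have $V\subset W+\Lambda_K$ for a fixed $K$. Thus
$$\varepsilon(W+\Lambda_{N_0})\subset V_\varepsilon\subset\varepsilon(W+\Lambda_{N_0+K}).$$
By monotonicity, it suffices to prove (3) with $V_\varepsilon$ replaced by $\varepsilon(W+\Lambda_N)$, for $N=N_0$ and $N=N_0+K$.

Put $h=2R/(2N+1)$. Then $(2N+1)|h-\varepsilon|\le(2K+1)\varepsilon$, so $|\varepsilon/h-1|\le C\varepsilon$. For $k=jv+iv^\perp\in\Lambda_N$, pair $\varepsilon(k+W)$ with the rectangle
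$$\{av+tv^\perp:\ \varepsilon j\le a<\varepsilon(j+1),\ \ |t-ih|\le h/2\}.$$
It lies within $C\varepsilon$ of $\varepsilon k$, and these rectangles tile $S$. The atoms have total mass $bn\varepsilon^2$, while the rectangle has $\nu$-mass $bn\varepsilon h$. So the atomic measure is matched with $(\varepsilon/h)\nu$, and (4) gives (3). ∎

In particular $\|w\|_2\le M+C\varepsilon\Omega$. Combining this with (1), (2) and (3), we get
$$
\int|u|^r\,d\sigma_\varepsilon\le C\big(M^s\Omega^{r-s}+\varepsilon^s\Omega^r\big). \tag{5}
$$

## 3. Compactness

In this section $(X,\nu)$ is one of the following:

- $X=\mathbb R^2$, with $\nu=0$ or $\nu$ as in (P), (L), (S);
- $X=G_1$, with $\nu=\beta\sum_{x\in V}\delta_x$ and $V$ as in Theorem B, possibly empty.

Write $dx$ for area or arclength on $X$, and $D$ for the gradient or derivative. The translations of $X$ form the group $\mathbb R^2$ or $\mathbb Z^2$. Let $\Gamma$ be the subgroup preserving $\nu$. In every case, the $\Gamma$-translates of some bounded set cover $\operatorname{supp}\nu$. For $p,q>2$ and $\alpha>0$ let
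$$
J(u)=\frac12\|Du\|_2^2-\frac\alpha p\|u\|_p^p-\frac1q\int|u|^q\,d\nu,\qquad J_*=\inf_{\|u\|_2^2=\mu}J(u).
$$

**Lemma 2.** *If $J_*<0$, every minimizing sequence $(u_j)$ that is bounded in $H^1(X)$ has a subsequence which, after translations in $\Gamma$, converges in $H^1(X)$ to a minimizer.*

*Proof.* For $z\in\mathbb Z^2$ let $Q_z=X\cap(z+[0,1]^2)$ and $Q_z^*=X\cap(z+[-1,2]^2)$. Let $(r,\sigma)$ be $(p,dx)$ or $(q,\nu)$. For some $\gamma\in(0,1)$, uniformly in $z$,
$$
\|u\|_{L^r(Q_z,\sigma)}\le C\|u\|_{L^2(Q_z^*)}^{\gamma}\|u\|_{H^1(Q_z^*)}^{1-\gamma}. \tag{6}
$$
In the plane this is (1) applied to $u$ times a cutoff. On the grid it follows from
$$\max_e u^2\le\int_e\big(u^2+2|uu'|\big). \tag{7}$$
By (6), $\sum_z\|u\|_{L^r(Q_z,\sigma)}^2\le C\|u\|_{H^1}^2$. Hence, on bounded subsets of $H^1(X)$,
$$
\int|u|^r\,d\sigma\le C\sup_z\|u\|_{L^r(Q_z,\sigma)}^{r-2}\le C\sup_{z:\ \sigma(Q_z)>0}\|u\|_{L^2(Q_z^*)}^{\gamma(r-2)}. \tag{8}
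$$

*Step 1: a nonzero weak limit is a strong limit.* Let $\kappa=\min(p,q)/2>1$. For $t\ge1$ we have $J(\sqrt t\,g)\le t^\kappa J(g)$, term by term. Consequently
$$
J(g)\ge\big(\|g\|_2^2/\mu\big)^\kappa J_*\qquad\text{whenever }\|g\|_2^2\le\mu. \tag{9}
$$
Suppose $u_j\rightharpoonup u\ne0$, and let $\theta=\|u\|_2^2/\mu\in(0,1]$. By Rellich's theorem and (6), a subsequence converges both a.e. and $\nu$-a.e. Weak convergence and the Brezis–Lieb lemma give
$$
J(u_j)=J(u)+J(u_j-u)+o(1),\qquad \|u_j-u\|_2^2\to(1-\theta)\mu .
$$
By (9), $J_*\ge(\theta^\kappa+(1-\theta)^\kappa)J_*$. Since $J_*<0$ and $\kappa>1$, this forces $\theta=1$.

Thus $u_j\to u$ in $L^2$, and by (8) also in $L^p$ and $L^q(\nu)$. The splitting now reads
$$J_*=J(u)+\tfrac12\|D(u_j-u)\|_2^2+o(1).$$
Since $J(u)\ge J_*$, the convergence is strong and $u$ is a minimizer.

*Step 2: finding a nonzero weak limit.* Suppose $\int|u_j|^q d\nu\not\to0$. By (8), along a subsequence $\|u_j\|_{L^2(Q_{z_j}^*)}\ge c>0$, where $Q_{z_j}$ meets $\operatorname{supp}\nu$. Translations in $\Gamma$ bring these sets into a fixed bounded set. By Rellich's theorem, a subsequence of the translated functions has a nonzero weak limit, and Step 1 applies.

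If $\nu=0$, then $J_*<0$ implies $\|u_j\|_p\not\to0$, and the same argument works with $(p,dx)$. So the lemma holds for $\nu=0$.

*Step 3: the remaining case cannot occur.* Suppose $\nu\ne0$ and $\int|u_j|^q d\nu\to0$. Let $J_0\ge J$ be the functional without the $\nu$-term. Then $J_0(u_j)\to J_*$, so $J_0$ also has infimum $J_*$. By the case $\nu=0$, it has a minimizer $u$. Replacing $u$ by $|u|$, we may assume $u\ge0$. For every translation $y$ of $X$,
$$J_*\le J(u(\cdot-y))=J_*-\frac1q\int u(x-y)^q\,d\nu(x),$$
so all these integrals vanish.

In the plane, integrating in $y$ gives $u=0$. On the grid, we learn that $u$ vanishes at every vertex. As a minimizer of $J_0$, it solves $-u''+\lambda u=\alpha u^{p-1}$ on the edges, and its outgoing derivatives at each vertex sum to zero. These derivatives are nonnegative, so they all vanish, and ODE uniqueness gives $u=0$. Either way, this contradicts $\|u\|_2^2=\mu$. ∎

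## 4. Proof of Theorem A

The mass constraint is $M^2=\mu$, and
$$
F_\varepsilon(u):=\varepsilon E_\varepsilon(u)=\frac12T^2-\frac1p\int|u|^p\,dm_\varepsilon-\frac1q\int|u|^q\,d\nu_\varepsilon .
$$
Write $I_\varepsilon=\varepsilon\mathcal E_\varepsilon(2\mu/\varepsilon)$.

**Upper bound.** Let $\varphi\in C_c^\infty(\mathbb R^2)$ with $\|\varphi\|_2^2=\mu$, and restrict it to $G_\varepsilon$. Then $M^2\to\mu$ and each term of $F_\varepsilon$ tends to the corresponding term of $F(\varphi)$, because these are Riemann sums. For $m_\varepsilon$ and $\nu_\varepsilon$ the cells are those of Lemma 1. In $T^2$, the horizontal and vertical lines give $\int|\partial_1\varphi|^2$ and $\int|\partial_2\varphi|^2$ respectively.

Normalizing the mass yields $\limsup I_\varepsilon\le F(\varphi)$. By (1), $F$ is continuous on $H^1$, so density gives
$$\limsup_{\varepsilon\to0}I_\varepsilon\le I. \tag{10}$$
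Also $I<0$, since $F(\delta\varphi(\delta\,\cdot))\le C\delta^2-c\delta^{p-2}<0$ for small $\delta$.

**Coercivity.** Apply (5) with $(r,s)=(p,2)$ and $(r,s)=(q,d)$. In both cases $r<2+s$. By (2), the first term in (5) is at most $CT^{r-s}$, and the second satisfies
$$
\varepsilon^2\Omega^r\le(\varepsilon\Omega^2)^{r/2}\le CT^{r/2}\quad(s=2),\qquad
\varepsilon\Omega^r\le CT^{r-1}\quad(s=1).
$$
All these powers of $T$ are less than $2$. Hence
$$F_\varepsilon(u)\ge\tfrac14T^2-C\qquad\text{whenever }M^2=\mu. \tag{11}$$
In particular, $I_\varepsilon$ and $I$ are finite.

**Lower bound and convergence.** Take any admissible $u_\varepsilon$ with $F_\varepsilon(u_\varepsilon)=I_\varepsilon+o(1)$, and let $w_\varepsilon=\mathcal Au_\varepsilon$. By (10) and (11), $T$ stays bounded. By (1), (2) and (3), $w_\varepsilon$ is bounded in $H^1$ and
$$\|w_\varepsilon\|_2^2\to\mu,\qquad F(w_\varepsilon)\le F_\varepsilon(u_\varepsilon)+o(1).$$
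With $c_\varepsilon=\sqrt\mu/\|w_\varepsilon\|_2\to1$, we obtain
$$I\le F(c_\varepsilon w_\varepsilon)\le I_\varepsilon+o(1)\le I+o(1).$$
So $I_\varepsilon\to I$, and $c_\varepsilon w_\varepsilon$ is minimizing for $I$. By Lemma 2, every sequence $\varepsilon\to0$ has a subsequence $\varepsilon_j$ and translations $y_j\in\Gamma$ such that $w_{\varepsilon_j}(\cdot-y_j)$ converges in $H^1$ to a minimizer $\phi$.

**Shape of the limit.** If $u_\varepsilon\ge0$, then $\phi\ge0$. It solves weakly
$$-\Delta\phi+\lambda\phi=\phi^{p-1}+\phi^{q-1}\nu\ \ge0,$$
so it is positive by the weak Harnack inequality. Testing the equation with $\phi$ gives $\lambda\mu\ge-2I>0$.

In case (P) the right side is in $L^2$, so $\phi\in H^2(\mathbb R^2)$. Hence $\phi$ is Hölder continuous and vanishes at infinity, and it is $C^2$ by Schauder theory. The symmetry theorem, with $f(t)=-\lambda t+t^{p-1}+t^{q-1}$, shows that $\phi$ is radial and decreasing about some point.

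**Choice of translations.** To fix the translations before passing to subsequences, let $x_\varepsilon$ maximize
$$H_\varepsilon(y)=\int e^{-|x|^2}w_\varepsilon(x-y)^2\,dx$$
over $y\in\Gamma$. Along the subsequence above, $H_{\varepsilon_j}(y_j+\cdot)$ converges uniformly to the analogous function $H$ for $\phi$, which is positive and vanishes at infinity. So a further subsequence of $x_{\varepsilon_j}-y_j$ tends to a maximum point $y_*$ of $H$ on $\Gamma$, and
$$w_{\varepsilon_j}(\cdot-x_{\varepsilon_j})\to\phi(\cdot-y_*)\quad\text{in }H^1.$$
In case (P) this limit is centred at the origin. Indeed, its superlevel sets are concentric discs, and a disc of given radius has largest Gaussian measure only when centred at $0$. ∎

## 5. Proof of Theorem B

Rescaling multiplies the energy and $\alpha,\beta,\mu$ by positive constants, so we may take $\varepsilon=1$. Write $E=E_1$, $\mathcal E=\mathcal E_1$ and $T=\|u'\|_2$.

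**Negative levels are attained.** Let $u$ have mass $\mu$. Summing (7) over the edges shows that $Y=\mu+2\sqrt\mu\,T$ bounds both $\|u\|_\infty^2$ and $\sum_{x\in\mathbb Z^2}u(x)^2$. Hence
$$
E(u)\ge\tfrac12T^2-C\mu Y^{p/2-1}-CY^{q/2}. \tag{12}
$$
Both exponents of $Y$ are less than $2$, so minimizing sequences are bounded. By Lemma 2, a ground state exists whenever $\mathcal E(\mu)<0$.

**Test functions.** Take $\varphi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on the unit disc. Let $u_\delta(x)=c_\delta\varphi(\delta x)$ have mass $\mu$ on $G_1$. As $\delta\to0$, $c_\delta$ is comparable to $\delta$. Counting edges and points of $V$ in a disc of radius $1/\delta$ gives
$$E(u_\delta)\le C\delta^2-c\delta^{p-2}-c\delta^{q-d},$$
with the last term omitted if $V$ is empty. So $\mathcal E\le0$ always, and $\mathcal E(\mu)<0$ for every $\mu>0$ if $p<4$ or $q<2+d$.

**The threshold.** Let $\bar\mu=\inf\{\mu>0:\mathcal E(\mu)<0\}$. It is finite because $E(tu)\to-\infty$ as $t\to\infty$ for $u\neq0$.

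For $u\ne0$ and $t>1$ we have $E(tu)<t^2E(u)$. So a function of nonpositive energy makes $\mathcal E$ negative at all larger masses. This shows that $\mathcal E<0$ above $\bar\mu$, and that the level $\mathcal E=0$ is not attained below $\bar\mu$. If $\bar\mu>0$, then also $\mathcal E(\bar\mu)=0$, because $E(u)<0$ implies $E(tu)<0$ for $t$ slightly less than $1$.

**Positivity of the threshold.** Let $p\ge4$ and $q\ge2+d$, so that $d\le1$. Suppose there are functions $u$ with $E(u)<0$ and masses $\mu\to0$. By (12), $T$ is bounded. Then $Y\to0$, and (12) gives $T\to0$.

Now use (5) with $\Omega\le T$. First,
$$\|u\|_p^p\le C(\mu T^{p-2}+T^p)=o(T^2).$$
If $d=1$, then $q\ge3$ and
$$\sum_{x\in V}|u(x)|^q\le C(\sqrt\mu\,T^{q-1}+T^q)=o(T^2).$$
If $d=0$, choose $r$ with $q(1-2/r)>2$. Inequality (5) for the vertex set $\mathbb Z^2$ gives $|u(x)|^r\le CT^{r-2}$ at every vertex. So the finite sum over $V$ is again $o(T^2)$.

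In both cases $E(u)=(\frac12-o(1))T^2>0$, a contradiction. Hence $\bar\mu>0$. ∎

## 6. The constants for the strip

Theorem 1.8 of [2] uses the set $V_\varepsilon$ of (S) with $b=\#(\mathbb Z^2\cap Q_0)/\#V_0$. Here $Q_0$ is a periodicity cell of a strip containing $V$, and $V_0=V\cap Q_0$, so $b\ge1$. The limit stated there has density $1$ on the strip of half-width $R$. Theorem A covers exactly these data, and gives density $bn/|v|^2$ and half-width $R|v|$. The two agree when $|v|=b=1$.

In general the printed statement fails. Take
$$v=(1,1),\qquad V=\mathbb Zv\cup\big((0,1)+\mathbb Zv\big).$$
Then $n=|v|^2=2$. For any choice of $Q_0$, the true limit has density $b\ge1$ on the strip of half-width $\sqrt2R$. The printed functional has a positive minimizer, by Theorem A with $(b,R)$ replaced by $(1,R/\sqrt2)$. Testing with this minimizer shows that the true limit level is strictly lower than the printed one.

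For every $V$, the functional intended in [2] is obtained by taking the union over $|i|\varepsilon|v|\le R$ and setting $\beta=\varepsilon|v|^2/n$. This is again a case of Theorem A.
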